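\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf A short proof of the characterization\\ of the Artin-Mumford curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}{\mathsf g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Arakelian and Korchm\'aros proved that a curve of genus $(p-1)^2$ over $\F_p$ with a group of $\F_p$-automorphisms $(C_p\times C_p)\rtimes D_{p-1}$ is birationally equivalent over $\F_p$ to the Artin-Mumford curve $(x^p-x)(y^p-y)=1$. We give a proof of about one page. The Riemann-Hurwitz formula provides the coordinates $x$ and $y$, and their equation is read off, directly over $\F_p$, from the two fixed points of one automorphism of the projective line.
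\end{abstract}

\section{Introduction}

For an odd prime $p$, the Artin-Mumford curve $\cM$ over $\F_p$ is the nonsingular projective model of
\begin{equation}\label{am}
(x^p-x)(y^p-y)=1.
\end{equation}
Its genus is $(p-1)^2$, and Valentini and Madan \cite{VM} showed that its automorphism group is a semidirect product
\begin{equation}\label{group}
(C_p\times C_p)\rtimes D_{p-1}.
\end{equation}
Here $C_p$ is cyclic of order $p$ and $D_{p-1}$ is dihedral of order $2(p-1)$.

Arakelian and Korchm\'aros \cite{AK} proved that the genus and the group determine $\cM$ over $\F_p$. Their proof passes through a hyperelliptic quotient of genus $p-1$, which is identified by a theorem of van der Geer and van der Vlugt. It also uses the Deuring-Shafarevich formula, Nakajima's bound and Dickson's classification of the subgroups of $\PGL(2,p)$. Over an algebraically closed field, related characterizations were given by Giulietti and Korchm\'aros for $p=3$ \cite[Proposition 8.2]{GK}, by Montanucci and Zini for generalized Artin-Mumford curves \cite{MZ}, and by Arakelian and Kian in their study of groups of prime square order \cite[Proposition 4.8]{AKi}. Results over an algebraically closed field do not distinguish $\cM$ from its twists over $\F_p$; see Section \ref{back}.

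The purpose of this note is to give a short proof of the theorem of \cite{AK}. The action of $D_{p-1}$ on $C_p\times C_p$ in (\ref{group}) may be arbitrary.

\begin{theorem}[Arakelian-Korchm\'aros]\label{main}
Let $p$ be an odd prime, and let $\cX$ be a projective, nonsingular, geometrically irreducible curve over $\F_p$ of genus $\gen=(p-1)^2$. Suppose that $\Aut_{\F_p}(\cX)$ has a subgroup of the form {\rm(\ref{group})}. Then $\cX$ and $\cM$ are birationally equivalent over $\F_p$.
\end{theorem}

The proof has two steps and relies only on the textbook facts recalled in Section \ref{prel}. In particular, none of the four tools named above is needed.

The first step, Proposition \ref{two}, finds two rational quotients of $\cX$. These quotients are known from \cite[Proposition 4.4]{AK}. From there and from \cite[Proposition 4.1]{MZ} we borrow the computation of their genus and the use of a noncyclic tame group to exclude a fixed point. Both papers reach the quotients through the $p$-rank, while \cite[Section 3.2]{AKi} finds the short orbits by a case analysis of the Riemann-Hurwitz formula and the higher ramification groups. Here the dihedral group is used at the outset, and one inequality then replaces the case analysis.

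The second step compares the two quotients over their common quotient line. This device occurs for generalized Fermat curves in Arakelian and Speziali \cite[Theorem 5.1]{AS}, and again in \cite[Section 4]{AKi}. What we add is that a single element of $D_{p-1}$ multiplies both $x^p-x$ and $y^p-y$ by constants, which forces (\ref{am}) over $\F_p$. In \cite{AK}, a twisted equation is obtained first, and the twist is removed afterwards by comparing two involutions with the help of Nakajima's bound.

\section{Preliminary Results}\label{prel}

Curves are projective, nonsingular and geometrically irreducible, and their points are taken over $\overline{\F}_p$. Let $\cX$ be a curve of genus $\gen$ over $\F_p$, and let $G$ be a finite subgroup of $\Aut_{\F_p}(\cX)$. The quotient curve $\cX/G$ has function field $\F_p(\cX)^G$, and its points are the orbits of $G$ on $\cX$. An orbit is \emph{short} if it has fewer than $|G|$ points. An automorphism normalizing $G$ acts on $\cX/G$, and by Galois theory it acts trivially only if it belongs to $G$.

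Let $G_P=G_P^{(0)}\geq G_P^{(1)}\geq\cdots$ be the ramification groups at a point $P$. Then $G_P^{(1)}$ is a normal $p$-subgroup of the stabilizer $G_P$, and $G_P/G_P^{(1)}$ is cyclic of order prime to $p$ \cite[Proposition 3.8.5]{St}. In particular, \emph{a group of order prime to $p$ that fixes a point is cyclic}.

If $\bar\gen$ is the genus of $\cX/G$, the Riemann-Hurwitz formula \cite[Theorems 3.4.13 and 3.8.7]{St} states that
\begin{equation}\label{rh}
2\gen-2=|G|(2\bar\gen-2)+\sum_{P\in\cX}\sum_{j\geq0}\bigl(|G_P^{(j)}|-1\bigr).
\end{equation}
Suppose that $G$ is a $p$-group, with short orbits of sizes $\ell_1,\dots,\ell_k$. Then $G_P^{(1)}=G_P$ for all $P$, and keeping only the terms $j=0,1$ gives
\begin{equation}\label{wild}
\gen-1\geq |G|(\bar\gen-1)+\sum_{i=1}^k\bigl(|G|-\ell_i\bigr).
\end{equation}

A curve of genus zero over a finite field is rational over that field \cite[Proposition 1.6.3 and Corollary 5.1.11]{St}. For such a curve we use the following standard choice of coordinate.

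\begin{lemma}\label{line}
Let $L$ be a rational function field over $\F_p$, and let $T$ be a group of automorphisms of $L$ of order $p$. Then there is $x\in L$ such that $L=\F_p(x)$, $L^T=\F_p(x^p-x)$, and every automorphism of $L$ normalizing $T$ multiplies $x^p-x$ by an element of $\F_p^*$.
\end{lemma}

\begin{proof}
The automorphism group of $L$ is $\PGL(2,p)$, of order $p(p^2-1)$. By Sylow's theorem, we can choose a generator $x$ of $L$ so that $T$ consists of the translations $x\mapsto x+a$ with $a\in\F_p$. The function $x^p-x$ is $T$-invariant and has degree $p$, so it generates $L^T$. An automorphism normalizing $T$ fixes the only fixed point of $T$, namely the pole of $x$. Hence it has the form $x\mapsto\lambda x+b$ with $\lambda\in\F_p^*$ and $b\in\F_p$, and it multiplies $x^p-x$ by $\lambda$.
\end{proof}

\section{Background on the Artin-Mumford curve}\label{back}

This section is motivation and is not used in the proof. On $\cM$, the group $C_p\times C_p$ consists of the translations $(x,y)\mapsto(x+a,y+b)$ with $a,b\in\F_p$. The group $D_{p-1}$ is generated by $(x,y)\mapsto(y,x)$ and the maps $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ with $\lambda\in\F_p^*$. Thus $\F_p(x)$ and $\F_p(y)$ are the fixed fields of two subgroups of order $p$, both normalized by the latter maps. This is the configuration we recover on $\cX$.

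The translations alone do not determine $\cM$ over $\F_p$. The curve
$$(x^p-x-1)(y^p-y-1)=1$$
is isomorphic to $\cM$ over $\overline{\F}_p$, and it admits the same translations as well as $(x,y)\mapsto(y,x)$. All $p^2$ points of $\F_p^2$ are nonsingular points of it. On $\cM$, however, every $\F_p$-rational point is a pole of $x$ or of $y$, so there are at most $2p$ of them.

\section{Curves of genus $(p-1)^2$ with a group $(C_p\times C_p)\rtimes D_{p-1}$}\label{curves}

Let $\cX$ be as in Theorem \ref{main}, and write the given group as $S\rtimes D$, with $S\cong C_p\times C_p$ and $D\cong D_{p-1}$. The group $D$ has order prime to $p$ and is not cyclic; for $p=3$ it is the Klein four-group.

\begin{proposition}\label{two}
There are distinct subgroups $M_1,M_2$ of $S$ of order $p$ such that $\cX/M_1$ and $\cX/M_2$ have genus zero, and some nontrivial $w\in D$ normalizes both $M_1$ and $M_2$.
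\end{proposition}

\begin{proof}
Let $\Omega_1,\dots,\Omega_k$ be the short orbits of $S$. Since $p^2$ does not divide $\gen-1=p(p-2)$, formula (\ref{rh}) shows that $k\neq0$. The group $D$ acts faithfully on $\cX/S$ and permutes the $k$ points under the $\Omega_i$. Being noncyclic of order prime to $p$, it fixes no point. Hence $k\geq2$. As $|\Omega_i|\leq p$, inequality (\ref{wild}) for $S$ gives
$$p(p-2)\;\geq\;-p^2+\sum_{i=1}^k\bigl(p^2-|\Omega_i|\bigr)\;\geq\;-p^2+2(p^2-p)\;=\;p(p-2).$$
So equality holds, that is, $k=2$ and $|\Omega_1|=|\Omega_2|=p$.

Since $S$ is abelian, all points of $\Omega_i$ have the same stabilizer $M_i$ in $S$, of order $p$. Let $f_i\geq p$ be the number of fixed points of $M_i$, and let $\gen_i$ be the genus of $\cX/M_i$. Inequality (\ref{wild}) for $M_i$ gives
$$p(p-2)\;\geq\;p(\gen_i-1)+f_i(p-1)\;\geq\;-p+p(p-1)\;=\;p(p-2).$$
So $\gen_i=0$ and $f_i=p$. Thus $M_i$ fixes no point outside $\Omega_i$, whence $M_1\neq M_2$.

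Finally, $D$ permutes $\Omega_1$ and $\Omega_2$, and $|D|>2$. Some nontrivial $w\in D$ therefore preserves each $\Omega_i$, and so normalizes each $M_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $F=\F_p(\cX)$, and take $M_1,M_2,w$ from Proposition \ref{two}. Each field $F^{M_i}$ has genus zero, and hence is rational over $\F_p$. It is preserved by $w$, and $S$ induces on it a group of order $p$ that is normalized by $w$ and has fixed field $F^S$. By Lemma \ref{line}, we can write $F^{M_1}=\F_p(x)$ and $F^{M_2}=\F_p(y)$ in such a way that $u=x^p-x$ and $v=y^p-y$ satisfy
$$F^S=\F_p(u)=\F_p(v),\qquad w(u)=\lambda u,\qquad w(v)=\mu v$$
with $\lambda,\mu\in\F_p^*$. As $w\notin S$, neither $\lambda$ nor $\mu$ equals $1$.

Therefore the fixed points of $w$ on the line $\cX/S$ are exactly the zero and the pole of $u$, and they are also exactly the zero and the pole of $v$. The divisors of $u$ and $v$ thus agree up to sign, so for some $c\in\F_p^*$,
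$$v=cu\qquad\text{or}\qquad uv=c.$$
In the first case $(y-cx)^p=y-cx$. Then $y-cx\in\F_p$ and $F^{M_1}=F^{M_2}$, contrary to $M_1\neq M_2$. Hence $uv=c$, and after replacing $x$ by $x/c$ we have
$$(x^p-x)(y^p-y)=1.$$
Since $M_1\cap M_2$ is trivial, $F=F^{M_1}F^{M_2}=\F_p(x,y)$. Thus $F$ is the function field of $\cM$ over $\F_p$. \qed

\begin{remark}
The only properties of $D$ that were used are that it normalizes $S$, has order prime to $p$ and is not cyclic. So Theorem \ref{main} remains true when $D_{p-1}$ is replaced by any noncyclic group of order prime to $p$, for instance by $C_2\times C_2$. The curve in Section \ref{back} shows that $C_2$ is not enough.
\end{remark}

\end{document}
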